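\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem 1}
\newtheorem*{cortwo}{Corollary 2}
\newtheorem*{corthree}{Corollary 3}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sK}{\mathcal K}
\newcommand{\sM}{\mathcal M}
\newcommand{\sV}{\mathcal V}
\newcommand{\St}{\widetilde{\mathcal S}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
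\newcommand{\bW}{\mathbf W}
\newcommand{\Wh}{\mathbf{Wh}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hG}{\widehat G}
\newcommand{\Or}{\mathrm O}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\fib}{hofiber}
\DeclareMathOperator{\cof}{cofiber}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title[Block structure spaces and assembly]{The Block Structure Spaces of
Spherical Space Forms and the Assembly Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an orthogonal representation of a finite group $G$ which is free
away from the origin. The join construction makes the block structure space
of $S(V)/G$ into a functor of $V$. We determine this functor for
$\dim V\ge 6$. Up to the usual correction in $\pi_0$, it is given by the
cofiber of the untwisted assembly map $(S(V)/G)_+\wedge\bL\to\bL(\ZZ G)$ if
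$G$ has even order, and by the constant functor $\bL(\ZZ G)$ if $G$ has odd
order. For $G=\ZZ/2$, Macko and Weiss computed the value at $0$ of the first
Taylor approximation. We obtain the whole Taylor tower, including the
derivative spectrum, its involution and the attaching map. The main tool is
the Fourier--Sato transform of sheaves.
\end{abstract}

\maketitle

\section{Introduction}

Macko \cite{Ma}, and then Macko and Weiss \cite{MW}, studied the functor $F$
which takes a euclidean vector space $V$ to the topological block structure
space of $\RR P(V)$, and an isometric embedding to Wall's join map. By
\cite{Ma}, the map from $F(V)$ to its first Taylor approximation $T_1F(V)$,
in the sense of \cite{We}, is an equivalence for $\dim V\ge6$. In that range
$F$ is therefore governed by three things: the space $T_1F(0)$, the
derivative spectrum $\mathbf\Theta$ with its action of $\Or(1)$, and the
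first map in the homotopy fibration sequence
\begin{equation}\label{tower}
\Omega^\infty[(S(V)_+\wedge\mathbf\Theta)_{h\Or(1)}]\lra T_1F(0)\lra T_1F(V).
\end{equation}
The homotopy groups of $\mathbf\Theta$ are computed in \cite{Ma}. The main
theorem of \cite{MW} identifies $T_1F(0)$ with the union of those components
of the $L$-theory space of $\ZZ[\ZZ/2]$ on which the signature of the
underlying form over $\ZZ$ vanishes. The introduction of \cite{Ma} also
raises the problems of relating $\mathbf\Theta$ to the $L$-theory spectrum
and of finding the first map in \eqref{tower}. These are not settled in
\cite{MW}. We settle them by computing the functor itself, and we do so for
all spherical space forms.

Call an orthogonal representation $V$ of a finite group \emph{free} if the
action on the unit sphere $S(V)$ is free. Let $G\ne1$ be a finite group with
a nonzero free representation. Let $\sJ_G$ be the topological category of
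its free representations and equivariant linear isometric embeddings. Put
$X(V)=S(V)/G$. For either decoration $x\in\{s,h\}$ there is a continuous
functor $F^x$ on $\sJ_G$, given on morphisms by joins, with
\[ F^x(V)\simeq\St^x(X(V))\qquad(\dim V\ge6). \]
Here $\St^s$ and $\St^h$ are the block structure spaces defined by simple
homotopy equivalences and by all homotopy equivalences. The definition of
$F^x$ is in section~\ref{geometry}.

Write $\bL$ for the periodic quadratic $L$-spectrum of $\ZZ$, and
$\bL^x(\ZZ G)$ for that of $\ZZ G$ with the \emph{trivial} orientation
character. Let $\alpha$ be the assembly map for the covering $S(V)\to X(V)$.
Define a functor on $\sJ_G$ by
\[
\bC^x(V)=\begin{cases}
\cof\big[\alpha\colon X(V)_+\wedge\bL\to\bL^x(\ZZ G)\big]
 &\text{if $|G|$ is even,}\\
\bL^x(\ZZ G)&\text{if $|G|$ is odd.}
\end{cases}
\]

\begin{mainthm}
There is a natural homomorphism $\epsilon\colon\pi_0\bC^x(V)\to\ZZ$, and for
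$\dim V\ge6$ there is a homotopy fibration sequence
\[ F^x(V)\lra\Omega^\infty\bC^x(V)\stackrel{\epsilon}{\lra}\ZZ \]
of continuous functors of $V$.
\end{mainthm}

Let $t$ be the unique element of order $2$ in $G$ if $|G|$ is even, and let
$t=1$ otherwise. If a form in $L^x_0(\ZZ G)$ has underlying integer pairing
$\langle u,v\rangle$, then $\epsilon$ takes it to one eighth of the
signature of $\langle u,tv\rangle$.

Classical surgery also describes each space $F^x(V)$ by the cofiber of an
assembly map. There the coefficients are twisted by the orientation
character of $X(V)$, the cofiber is looped $\dim V$ times, and the join maps
are not visible. Theorem~1 has no twist and no shift, and in it the join map
is induced by the inclusion $X(V)\subset X(V')$.

\begin{cortwo}
Let $G=\ZZ/2$. For every $V$ there is a natural equivalence
\[ T_1F(V)\simeq\fib[\epsilon\colon\Omega^\infty\bC^s(V)\to\ZZ]. \]
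The derivative $\mathbf\Theta$ is $\bL$ with the trivial action of $\Or(1)$,
and the first map in \eqref{tower} is the assembly map. The space
$F(\RR^\infty)$ is the union of the components with $\epsilon=0$ in
$\Omega^\infty\cof[\RR P^\infty_+\wedge\bL\to\bL(\ZZ[\ZZ/2])]$.
\end{cortwo}

The case $V=0$ of the first assertion is the main theorem of \cite{MW}. We
also get a complete obstruction to desuspension, in any codimension.

\begin{corthree}
Let $V\subset V'$ be in $\sJ_G$ with $\dim V\ge6$, and put $X=X(V)$,
$X'=X(V')$. If $|G|$ is odd, the join map $\St^x(X)\to\St^x(X')$ is a
homotopy equivalence. If $|G|$ is even, it fits into an exact sequence
\[
\cdots\to H_k(X',X;\bL)\to\pi_k\St^x(X)\to\pi_k\St^x(X')\to
H_{k-1}(X',X;\bL)\to\cdots
\]
which ends with $\pi_0\St^x(X')\to H_{-1}(X',X;\bL)$.
\end{corthree}

Several cases of Corollary~3 are known. For $\RR P^{m-1}\subset\RR P^m$ the
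last group is $L_{-1-m}(\ZZ)$, the obstruction group of Browder and Livesay
\cite{BL}. For lens spaces with fundamental group of odd order, the
invertibility of the join is due to Wall \cite[\S14E]{Wa} and to Madsen and
Rothenberg \cite{MR}. For lens spaces with fundamental group of even order,
Macko and Wegner \cite{MaWg} found the kernel and cokernel on $\pi_0$ of a
single suspension. The higher structure sets of lens spaces are computed in
\cite{BMNR}.

The idea of the proof is the following. A structure on $X(V)$ has a kernel,
which is a self-dual conic sheaf on $V$. The join pulls it back along the
projection $V'\to V$. The Fourier--Sato transform converts this pullback
into direct image along $V\to V'$, and it commutes with Verdier duality up
to the antipodal map. If $|G|$ is even, the antipodal map is the identity on
$X(V)$, and ordinary $L$-homology appears. If $|G|$ is odd, it is a free
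involution of $X(V)$, and the corresponding term vanishes. The algebraic
part of this argument applies to all representations of all finite groups.
It computes the failure of the Thom isomorphism in equivariant $L$-homology
(Theorem~\ref{thom}).

Section~\ref{reduction} deduces the results above from three statements,
Theorems A, B and C. Section~\ref{tools} lists what we quote from the
literature. Sections~\ref{singular} and~\ref{conic} set up the $L$-theory of
sheaves and prove Theorem~B. Theorem~A is proved in section~\ref{fourier}
and Theorem~C in section~\ref{geometry}. The main theorems of \cite{Ma} and
\cite{MW} are not used.

\section{Proof of Theorem 1}\label{reduction}

Let $\hG=G\times\{1,a\}$, where $a$ has order $2$. Write $S^\vee(V)$ for
$S(V)$ with $a$ acting antipodally. We will construct spectra $\bN^x(Y)$,
functorial in compact $\hG$-polyhedra $Y$, and a continuous functor $\bF^x$
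from $\sJ_G$ to spectra, with
\[ \bN^x(*)=\bF^x(0)=\bL^x(\ZZ G). \]
Informally, $\bN^x(Y)$ is the $L$-theory of $G$-equivariant sheaves on $Y$,
with Verdier duality twisted by $a$, and $\bF^x(V)$ is the $L$-theory of
equivariant conic sheaves on $V$. For central $t\in G$ with $t^2=1$, let
$\theta_t$ be the self-equivalence of $\bL^x(\ZZ G)$ which multiplies forms
by $t$.

\begin{thmA}
There is a cofibration sequence, natural for $V$ in $\sJ_G$,
\[ \bN^x(S^\vee(V))\lra\bN^x(*)\lra\bF^x(V). \]
\end{thmA}

\begin{thmB}
Let $Y$ be a compact $\hG$-polyhedron on which $G$ acts freely.
\begin{enumerate}
\item If $\hG$ acts freely, then $\bN^x(Y)$ is contractible.
\item If $a$ acts as a central element $t\in G$ with $t^2=1$, then
$\bN^x(Y)\to\bN^x(*)$ is identified, naturally in $Y$, with
$\theta_t\alpha\colon(Y/G)_+\wedge\bL\to\bL^x(\ZZ G)$.
\end{enumerate}
\end{thmB}

\begin{thmC}
There is a natural homomorphism $\pi_0\bF^x(V)\to\ZZ$ which for $V=0$ is one
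eighth of the signature of the underlying form over $\ZZ$. For $\dim V\ge6$
it is part of a natural homotopy fibration sequence
$F^x(V)\to\Omega^\infty\bF^x(V)\to\ZZ$.
\end{thmC}

\begin{proof}[Proof of Theorem 1]
Suppose that $|G|$ is odd. No element of $G$ has eigenvalue $-1$, so $\hG$
acts freely on $S^\vee(V)$. By Theorems A and B, the map
$\bL^x(\ZZ G)\to\bF^x(V)$ is an equivalence.

Suppose that $|G|$ is even. An element $t$ of order $2$ acts as $-1$ on each
free representation. Nonzero free representations are faithful, so $t$ is
unique and central. By Theorems A and B, $\bF^x(V)$ is the cofiber of
$\theta_t\alpha$. Since $\theta_t$ does not depend on $V$, it induces a
natural equivalence $\bC^x(V)\simeq\bF^x(V)$.

In both cases Theorem~C completes the proof and gives the stated formula
for $\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollaries 2 and 3]
For $|G|$ odd there is nothing more to prove. For $|G|$ even, the homotopy
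fiber of $\bC^x(V)\to\bC^x(V')$ is $(X'/X)\wedge\bL$. The resulting sequence
stays exact when the two groups $\pi_0$ are replaced by the kernels of
$\epsilon$. This proves Corollary~3.

For $G=\ZZ/2$ we get in the same way a natural fibration sequence
\[ (S^V\wedge\bL)_{h\Or(1)}\lra\bC^s(V)\lra\bC^s(\RR^\infty), \]
in which $\Or(1)$ acts trivially on $\bL$ and the last functor is constant.
The first term is homogeneous of degree $1$ \cite[\S\S5, 7]{We}. Hence the
fiber of $\epsilon\colon\Omega^\infty\bC^s\to\ZZ$ is polynomial of degree
$\le1$, with the Taylor tower described in Corollary~2. It agrees with $F$
in large dimensions, so it is $T_1F$.
\end{proof}

\section{Overview of the tools}\label{tools}

Diagrams and natural transformations are understood in the
$\infty$-categorical sense. In sections~\ref{tools} to~\ref{fourier} the
group $G$ can be any finite group, including the trivial one.

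\subsection{Continuous functors}\label{flat}
Let $\sJ_G^\flat$ be the discrete category of pairs $(B,V)$, where $B$ is a
standard simplex and $V$ is in $\sJ_G$. A morphism $(B,V)\to(B',V')$
consists of a simplicial operator $\phi\colon B\to B'$ and a continuous map
$e\colon B\to\sJ_G(V,V')$. By \cite{DK}, continuous functors on $\sJ_G$ are
equivalent to functors on $\sJ_G^\flat$ which take each
$(\phi,\mathrm{id})$ to an equivalence. A continuous space-valued functor
$E$ corresponds to $(B,V)\mapsto B\times E(V)$. All our natural
transformations will be constructed on $\sJ_G^\flat$.

\subsection{$L$-theory}\label{Ltheory}
We use \cite{C1,C2}. Our categories are stable $\infty$-categories $\sC$ with
a perfect symmetric bilinear functor $b(P,P')=\hom(P,DP')$. Their $L$-theory
is always formed with quadratic structures, that is, with
$b(P,P)_{h\ZZ/2}$. The space $\Omega^\infty\bL(\sC)$ is the realization of
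the $\Delta$-space of Poincar\'e ads. We need the following properties.
\begin{itemize}
\item If $\sA\subset\sC$ is thick and closed under $D$, then $\sC/\sA$ is a
category of the same kind, and $\bL(\sA)\to\bL(\sC)\to\bL(\sC/\sA)$ is a
cofibration sequence.
\item Cobordant duality preserving functors induce homotopic maps.
\item $\bL(\sC)$ is contractible if $\sC$ is \emph{metabolic}, that is,
generated as a stable category by full stable subcategories $\sA$ and $D\sA$
with $\hom(\sA,D\sA)=0$.
\end{itemize}
The functor $\bL^{-\infty}$ has these properties and is also invariant under
idempotent completion \cite{C4}. It is used only for Theorem~\ref{thom}. We
write $\bK$ for connective and $\bK^{-\infty}$ for nonconnective $K$-theory.
The latter satisfies localization and is invariant under idempotent
completion \cite{BGT}.

Decorations come from the natural map
$\Xi\colon\bL(\sC)\to\bK(\sC)^{t\ZZ/2}$ of \cite{WW1,C2}. Let
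$\bK(\sC)\to\bW$ be a $\ZZ/2$-map, onto on $\pi_0$, where $\bW$ has homotopy
only in degrees $0$ and $1$. A \emph{base} of an object is a homotopy class
of paths from its image in $\Omega^\infty\bW$ to the base point. The
Rothenberg fibration identifies the fiber of $\bL(\sC)\to\bW^{t\ZZ/2}$ with
the $L$-theory of Poincar\'e ads whose entries are based and whose duality
maps preserve bases.

\subsection{Sheaves}\label{sheaves}
Spaces carrying sheaves are locally compact subspaces of euclidean spaces. A
\emph{sheaf} on a $G$-space $Y$ is an object of the bounded derived
$\infty$-category $D_G(Y)$ of equivariant sheaves of abelian groups. All
functors are derived. We write $\Gamma$ for global sections, without taking
$G$-invariants, and $\omega_Y$ for the dualizing complex. For locally closed
$Z\subset Y$, the constant sheaf on $Z$ extended by zero is $\ZZ_Z$.

For a representation $V$ we have the maps
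\[
B\stackrel{i}{\lra}B\times V\stackrel{j}{\longleftarrow}
B\times(V\smallsetminus0)\stackrel{\rho}{\lra}B\times S(V),
\qquad\pi\colon B\times V\to B.
\]
A sheaf $A$ on $B\times V$ is \emph{conic} if $j^*A$ is pulled back along
$\rho$. Then $i^*A\simeq\pi_*A$, and the same holds after restriction to
$B\times D(V)$, where $D(V)$ is the unit disk. The Fourier--Sato transform
is defined, using $B\times V\times V$, by
\[
A^\wedge=\pr_{2!}\big(\pr_1^*A\otimes\ZZ_{\{\langle v,v'\rangle\le0\}}\big).
\]
For $G=1$ it is a self-equivalence of the category of conic sheaves, and its
square is pullback along $v\mapsto-v$ up to a shift
\cite[3.7.9, 3.7.12]{KS}. The formula is equivariant. Passing to homotopy
fixed points, we get a self-equivalence for any $G$, and it commutes with
induction from the trivial group.

\subsection{Surgery}\label{surgery}
Let $X$ be a closed connected triangulated manifold of dimension $m\ge5$,
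with fundamental group $G$ and orientation character $w$. Ranicki \cite{Ra}
realizes the $w$-twisted $L$-homology of $X$ as the $L$-theory of chain
complexes dissected over $X$. Let $\bS^x(X)$ be the $m$-fold loop space of
the fiber of the assembly map from this to $\bL^x(\ZZ G^w)$.

A simplex of $\St^x(X)$ which is transverse to the dual cells $D(\sigma)$
has a dissected kernel. This is an ad with contractible assembly, and its
symmetric structure has a quadratic refinement. The resulting map
\begin{equation}\label{ranicki}
\St^x(X)\lra\bS^x(X)
\end{equation}
is an equivalence onto the components of \emph{local signature} zero. The
local signature is the signature of the form over a top-dimensional simplex
of $X$. See \cite[Theorem 18.5, Appendices A and C]{Ra} and
\cite[\S3]{MW}.

We read this in terms of sheaves. A dissected complex $C$ is a contravariant
diagram $\sigma\mapsto C[\sigma]$ of finite complexes. The dual diagram is a
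simplicially constructible sheaf $P$ on $X$, and this is an equivalence of
categories. Ranicki's tensor product of $C$ and $C'$ is the homology of $X$
with coefficients in $\sigma\mapsto C[\sigma]\otimes C'[\sigma]$, which is
$\hom(P\otimes P',\omega_X)$. So his chain duality corresponds to Verdier
duality, and assembly corresponds to global sections on the universal cover.

\section{$L$-theory of singular sheaves}\label{singular}

The following category is a sheaf version of the one that Ranicki and Weiss
\cite{RW} generate from singular simplices. It depends on no triangulation.
The arguments for Lemmas~\ref{enr} and~\ref{exc} are adapted from theirs.

\begin{defn}
For a $\hG$-space $Y$, let $\sC(Y)\subset D_G(Y)$ be the thick subcategory
generated by the sheaves $u_*\ZZ$, for all continuous $G$-maps
$u\colon G\times\Delta^m\to Y$. Put
\[ b(P,P')=\hom(P\otimes a^*P',\omega_Y), \]
with the symmetry given by $a^*$ and the interchange of factors.
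\end{defn}

Verdier duality commutes with proper direct images, and it is a perfect
duality on simplicially constructible sheaves on $G\times\Delta^m$. So $b$
is perfect, and direct image along any $\hG$-map preserves the duality. The
category $\sC(*)$ is that of perfect $\ZZ G$-complexes with the standard
duality. We can replace $\omega_Y$ by $\omega_Y\otimes\ell$, where $\ell$ is
a shift of an infinite cyclic $G$-module. Everything in this section holds
for that variant $\sC(Y,\ell)$ too.

\begin{lem}\label{enr}
Let $Z$ be a compact $G$-ENR with free part $Z_f$. Then $\ZZ_{Z_f}$ belongs
to $\sC(Z)$.
\end{lem}

\begin{proof}
Choose an equivariant retraction $r\colon Z'\to Z$, where $Z'$ is a finite
$G$-complex. Both $r$ and the inclusion preserve the nonfree parts, so
$\ZZ_{Z_f}$ is a retract of $r_*\ZZ_{Z'_f}$. Now filter $Z'_f$ by orbits of
open simplices.
\end{proof}

\begin{lem}\label{htpy}
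The spectra $\bK$, $\bK^{-\infty}$, $\bL$ and $\bL^{-\infty}$ of $\sC(Y)$
are homotopy invariant functors of the $\hG$-space $Y$.
\end{lem}

\begin{proof}
Let $I=[0,1]$. We show that the two inclusions $Y\to Y\times I$ induce the
same map on homotopy groups. For $L$-theory, $P\mapsto P\boxtimes\ZZ_I$ is a
cobordism between them.

For $K$-theory use the pairing $\sC(Y)\times\sC_1(I)\to\sC(Y\times I)$,
where the subscript refers to the trivial group. It suffices to show that
$\ZZ_{\{0\}}$ and $\ZZ_{\{1\}}$ have the same class as $\ZZ_I$ in
$K_0\sC_1(I)$. By symmetry this amounts to $[\ZZ_{[0,1)}]=0$, which we prove
by an Eilenberg swindle.

For each dyadic interval $J=[c,d)\subset I$, attach a copy of $[c,d]$ to $I$
at $d$. With the path metric the result is a dendrite $T$. It is a compact
one-dimensional absolute retract, so it is a retract of a simplex and
$\ZZ_T\in\sC_1(T)$. Pushing $\ZZ_{T\smallsetminus I}$ forward along the
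evident map $T\to I$, we find that $E=\bigoplus_J\ZZ_J$ lies in $\sC_1(I)$.
Let $E_l$ and $E_r$ be the summands given by the left halves and the right
halves of dyadic intervals. Then $E=\ZZ_{[0,1)}\oplus E_l\oplus E_r$. On the
other hand, cutting every $J$ in two gives an exact sequence
$0\to E_l\to E\to E_r\to0$. Hence $[\ZZ_{[0,1)}]=0$.
\end{proof}

\begin{lem}\label{exc}
Let $Y=U\cup U'$ with $U$ and $U'$ open and $\hG$-invariant. Then
\[ \sC(U)/\sC(U\cap U')\lra\sC(Y)/\sC(U') \]
is fully faithful, and every object is a retract of one in the image.
\end{lem}

\begin{proof}
Let $u_*\ZZ$ be a generator of $\sC(U)$, with $u\colon Z\to U$, and let
$P'\in\sC(U')$. The support of $P'$ is compact. Choose an invariant compact
polyhedral neighborhood $Z'$ of its preimage, with $Z'\subset u^{-1}U'$. The
fiber of $u_*\ZZ\to u_*\ZZ_{Z'}$ has support disjoint from that of $P'$. So
every map $u_*\ZZ\to P'$ factors through $u_*\ZZ_{Z'}\in\sC(U\cap U')$.

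In $\sC(Y)/\sC(U\cap U')$, a map from $u_*\ZZ$ to $P'$ is a fraction
$u_*\ZZ\to P''\leftarrow P'$ with $P''$ still in $\sC(U')$. It is therefore
zero. By symmetry, the full subcategories $\sC(U)/\sC(U\cap U')$ and
$\sC(U')/\sC(U\cap U')$ are orthogonal in both directions. Subdivision of
simplices shows that they generate the quotient up to retracts. Thus the
quotient is their product, up to idempotent completion.
\end{proof}

Apply this to open regular neighborhoods of subpolyhedra. With
Lemma~\ref{htpy} it shows that $\bK^{-\infty}\sC(Y)$ and
$\bL^{-\infty}\sC(Y)$ are excisive on compact $\hG$-polyhedra.

\begin{prop}\label{homology}
On compact $\hG$-polyhedra with free $G$-action, we have
$\bK\sC(Y)\simeq(Y/G)_+\wedge\bK(\ZZ)$, and $\bL\sC(Y)$ is excisive. If $a$
acts trivially, the subcategory of simplicially constructible sheaves with
perfect stalks has the same $L$-theory as $\sC(Y)$.
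\end{prop}

\begin{proof}
$K$-theory does not involve $a$, and $\sC(G)$ is the category of perfect
$\ZZ$-complexes. So $\bK^{-\infty}\sC(Y)\simeq(Y/G)_+\wedge\bK(\ZZ)$. This
is connective, and $\sC(Y)$ is idempotent complete, so it equals
$\bK\sC(Y)$.

In particular $K_0\sC(Y)$ is generated by constant sheaves on single orbits.
Each orbit lies in $U$ or in $U'$, so the functor of Lemma~\ref{exc} is onto
on $K_0$. A dense stable subcategory is determined by its image in $K_0$
\cite{Th}. The functor is therefore an equivalence, and excision for $\bL$
follows.

In the last assertion both theories are excisive on subcomplexes, the first
by \cite[\S14]{Ra}. On the orbit of a simplex both reduce to their common
value on the orbit of a vertex.
\end{proof}

The next lemma is a form of Weiss's theorem \cite[4.5]{We2} that symmetric
and quadratic structures agree on objects with contractible assembly.

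\begin{lem}\label{tate}
Let $Y$ be compact, let $a$ act trivially, and let $G$ act either trivially
or freely. If $P\in\sC(Y,\ell)$ and $\Gamma(Y;P)=0$, then
$b(P,P)^{t\ZZ/2}=0$.
\end{lem}

\begin{proof}
The functor $\Lambda^G_Y(P)=b(P,P)^{t\ZZ/2}$ is exact. We claim that for all
$P$ the following natural maps are equivalences:
\begin{align*}
\Lambda^G_Y(P)&\to\Lambda^G_*(\Gamma(Y;P))&&\text{if the action is trivial,}\\
\Lambda^G_Y(P)&\to\Lambda^1_Y(P)^{hG}&&\text{if the action is free.}
\end{align*}
This implies the lemma. In the free case one also applies the first claim to
the trivial group.

We may take $P=u_*\ZZ$ with $u\colon Z=G\times\Delta^m\to Y$. Then $b(P,P)$
is the complex of Borel--Moore chains of $(Z\times_YZ)/G$ with coefficients
in $\ell$, and $\ZZ/2$ interchanges the factors. The Tate construction
depends only on the fixed set. Indeed, the complement of the fixed set maps
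equivariantly to a finite-dimensional antipodal sphere, so it has a finite
filtration with strata of the form $\ZZ/2\times Z'$.

The fixed points are the classes of pairs $(z,gz)$ with $g^2=1$ and
$gu(z)=u(z)$. For a trivial action this set is the same for $Y$ as for a
point. For a free action it is the diagonal $Z/G$, while the fixed set in
$Z\times_YZ$ is the diagonal $Z$. Both sides of the second map are then the
Tate construction on the chains of $\Delta^m$.
\end{proof}

\section{Joins in the $L$-theory of conic sheaves}\label{conic}

Let $\sV$ be the category of pairs $(B,V)$, where $B$ is a compact
$\hG$-polyhedron and $V$ is an orthogonal representation of $\hG$. A
morphism $(B,V)\to(B',V')$ consists of a continuous $\hG$-map
$\phi\colon B\to B'$ and a continuous $\hG$-map $e$ from $B$ to the space of
all linear isometric embeddings $V\to V'$, with the conjugation action. We
regard $\sJ_G^\flat$ as a subcategory, with $a$ acting trivially.

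\begin{defn}
Let $\sC(B;V)$ be the category of conic sheaves on $B\times V$ whose
restrictions to $B\times0$ and $B\times S(V)$ lie in $\sC(B)$ and
$\sC(B\times S(V))$. Put
\[ b(A,A')=\hom(A\otimes a^*A',\pi^*\omega_B). \]
\end{defn}

Thus $\sC(B;0)=\sC(B)$. The functors $j_!\rho^*$ and $i_*$ embed
$\sC(B\times S(V))$ and $\sC(B)$ as full subcategories of $\sC(B;V)$. Every
object sits in a triangle
\begin{equation}\label{decomp}
j_!\rho^*P\lra A\lra i_*Q,\qquad\text{and}\qquad\hom(j_!\rho^*P,i_*Q)=0.
\end{equation}
It follows that $\sC(B;V)$ is generated, as a thick subcategory, by the
proper direct images of constant sheaves under maps
$G\times\Delta^m\to B\times0$ and under the radial extensions
$G\times\Delta^m\times[0,\infty)\to B\times V$ of maps to $B\times S(V)$.
The sheaf $\pi^*\omega_B$ differs from $\omega_{B\times V}$ by a shift and a
character. So $b$ is perfect, as in section~\ref{singular}.

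\begin{prop}\label{functor}
The rule $(B,V)\mapsto\sC(B;V)$ is a functor from $\sV$ to Poincar\'e
categories. A morphism $(\phi,e)$ acts by $\Phi=(\phi\times1)_*\,p^*$, where
\[ p\colon B\times V'\to B\times V,\qquad p(y,v')=(y,e(y)^*v'). \]
\end{prop}

\begin{proof}
The map $p$ is a vector bundle projection. By base change, $p^*$ replaces
the domain of a generator by its product with a vector space. The
restrictions of the resulting sheaf to the zero section and to the sphere
bundle are direct images from free compact polyhedra. So $\Phi$ lands in
$\sC(B';V')$.

The functor $\Phi$ is lax symmetric monoidal. Proper base change makes these
functors compose coherently. More precisely, pullback is a functor to the
$(\infty,2)$-category of symmetric monoidal categories with an action of $a$
and lax monoidal functors. Proper maps go to morphisms which have right
adjoints satisfying base change. Such a functor extends to correspondences
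\cite{Mc}.

The counit $\phi_*\omega_B\to\omega_{B'}$ gives a map
$\Phi\pi^*\omega_B\to\pi^*\omega_{B'}$. The space of all such equivariant
maps is $\Map_{\hG}(\omega_B,\omega_B)=H^0(B;\ZZ)^{\hG}$, which is discrete.
The counits compose up to homotopy, so they compose coherently. This defines
the effect of $\Phi$ on $b$. It preserves the duality because $p$ is a
submersion and $\phi\times1$ is proper.
\end{proof}

\noindent\textbf{Decorations.} Give $G\times B$ the diagonal action. The
category $\sC(G\times B;V)$ is the nonequivariant version of $\sC(B;V)$, and
the projection to $B$ gives the induction functor. Using right translation
on the first factor, define
\[ \Wh(B;V)=\cof\big[\bK\sC(G\times B;V)_{hG}\to\bK\sC(B;V)\big]. \]
By Proposition~\ref{homology}, $\Wh(B;0)$ is contractible if $G$ acts freely
on $B$. If $G$ acts freely on $B\times S(V)$, then \eqref{decomp} shows that
$i^*$ induces an equivalence
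\begin{equation}\label{wh}
\Wh(B;V)\simeq\Wh(B;0)
\end{equation}
of underlying spectra. Both $i_*$ and $\pi^*$ induce inverses.

Put $\bW^h=\tau_{\le0}\Wh$ and $\bW^s=\tau_{\le1}\Wh$, and define
\[
\bL^x(B;V)=\fib\big[\bL\sC(B;V)\to\bW^x(B;V)^{t\ZZ/2}\big],
\]
\[
\bN^x(Y)=\bL^x(Y;0),\qquad\bF^x(V)=\bL^x(*;V).
\]
The groups $\pi_0$ and $\pi_1$ of $\Wh(*;0)$ are $\widetilde K_0(\ZZ G)$ and
the Whitehead group of $G$. So bases in $\sC(*)$ have their usual meaning,
and $\bN^x(*)=\bL^x(\ZZ G)$. If $G$ acts freely on $Y$, then
$\bN^x(Y)=\bL\sC(Y)$ and each $P\in\sC(Y)$ has a unique base. We call the
induced base of $\Gamma(Y;P)$ \emph{cellular}. If $P$ is the direct image of
the constant sheaf on a free finite complex, the skeleton filtration shows
that it is the base given by the cells.

\begin{lem}\label{pairs}
Let $V$ be a representation of $G$ of dimension $n$, with orientation module
$o$, and put $\ell=o[1-n]$. Then
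\[ \bL\sC(*;V)\simeq\fib\big[\bL\sC(S(V),\ell)\to\bL\sC(*,\ell)\big], \]
and likewise for $\bL^{-\infty}$. If $V$ is free, this also holds with
decoration $x$. If moreover $n\ge6$, we get an equivalence
$\bS^x(X(V))\to\Omega^\infty\bF^x(V)$, which takes an ad $P$ with
contractible assembly to $j_!\rho^*P$.
\end{lem}

\begin{proof}
A conic sheaf $A$ amounts to a sheaf $P$ on $S(V)$, a stalk $A_0$, and a map
$A_0\to\Gamma(S(V);P)$. We have
$b(A,A')=\hom(\Gamma_c(V;A\otimes A'),\ell[-1])$, and
$\Gamma_c(V;A\otimes A')$ is the fiber of
$A_0\otimes A'_0\to\Gamma(S(V);P\otimes P')$. Hence
\[ b(A,A')=\fib[\,b(P,P')\to b(A_0,A'_0)\,]. \]
In other words, $\sC(*;V)$ is the pullback along $\Gamma$ of the boundary
functor from the category of algebraic pairs in $\sC(*,\ell)$ to
$\sC(*,\ell)$. That functor and its pullback are Verdier quotients with the
same kernel, and the category of pairs is metabolic. This gives the first
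assertion.

If $V$ is free, then by \eqref{wh} a base of $A$ is a base of $A_0$. So a
based Poincar\'e ad on $V$ is a Poincar\'e ad on $S(V)$ together with a based
nullbordism of its assembly. This gives the decorated version. The last
assertion follows from Proposition~\ref{homology} and \S\ref{surgery}.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) By Proposition~\ref{homology} and Lemma~\ref{htpy} we may take $Y=\hG$.
Then $\sC(Y)$ is a product of two categories which are interchanged by the
duality, so it is metabolic.

(2) First let $t=1$. The functor $\bN^x$ on free $G$-polyhedra is homotopy
invariant and excisive, and $\sC(Y)$ is the nonequivariant category of
$Y/G$. So $\bN^x(Y)\simeq(Y/G)_+\wedge\bL$. The map to $\bN^x(*)$ is
determined by its restriction to the orbit $G$ and its automorphisms, where
it is induction from $\ZZ$ to $\ZZ G$. It is therefore the assembly map
\cite{WW2}.

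For general $t$, observe that the action of $a$ on $D_G(Y)$ is the residual
action of $\hG/G$. It does not depend on a splitting of $\hG\to\hG/G$. So we
may replace $a$ by $ta$ in the definition of $b$, naturally for all
$\hG$-spaces. On the given $Y$ the element $ta$ acts trivially, and we are
back in the first case. On a point both $a$ and $ta$ act trivially, and the
two resulting identifications with the standard category of
$\ZZ G$-complexes differ by multiplying forms by $t$. Objects and their bases
are unchanged, and $t$ has zero Whitehead torsion, so the decorations are
respected.
\end{proof}

\section{Fourier transform and Thom maps}\label{fourier}

Let $B$ be a simplex and let $V$ be any orthogonal representation of $G$. Put
$Y=B\times S^\vee(V)$. Let $\RR_a$ be the real line, with $G$ acting
trivially and $a$ acting by $-1$. There is a commutative square in $\sV$,
natural in $(B,V)$,
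\begin{equation}\label{square}
\begin{CD}
(Y,0)@>>>(Y,\RR_a)\\ @VVV @VVV\\ (B,0)@>>>(B,V).
\end{CD}
\end{equation}
The right-hand arrow uses the embedding $c\mapsto c\xi$ at the point
$(y,\xi)\in Y$. Let $R\colon\sC(Y;\RR_a)\to\sC(B;V)$ be the functor it
induces. For $P\in\sC(Y)$ put
\[
P_+=P\boxtimes\ZZ_{(0,\infty)},\qquad P_\RR=P\boxtimes\ZZ_\RR,\qquad
P_-=P\boxtimes\ZZ_{(-\infty,0]}.
\]
These are three fully faithful functors of $P$, and they form a triangle
$P_+\to P_\RR\to P_-$. Let $\sM\subset\sC(Y;\RR_a)$ be the stable subcategory
generated by their images.

\begin{lem}\label{metabolic}
The category $\sM$ is closed under duality and is metabolic.
\end{lem}

\begin{proof}
The dual of $\ZZ_{(0,\infty)}$ with values in $\ZZ_\RR$ is
$\ZZ_{[0,\infty)}$, and $a$ reflects the line. So $D(P_+)=(DP)_-$. Also
$\hom(P_+,P'_-)=0$, since $P'_-$ vanishes on $Y\times(0,\infty)$.
\end{proof}

\begin{lem}\label{key}
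The functor $R$ induces an equivalence
\[ \sM/\pi^*\sC(Y)\lra\sC(B;V)/\pi^*\sC(B). \]
\end{lem}

\begin{proof}
The restriction map $\hom(P_\RR,P'_\RR)\to\hom(P_+,P'_\RR)$ is an
equivalence, since both sides are $\hom(P,P')$. So $\hom(P_-,P'_\RR)=0$. The
objects $P_-$ and $P_\RR$ generate $\sM$. It follows that $P\mapsto P_-$ is
an equivalence from $\sC(Y)$ to $\sM/\pi^*\sC(Y)$.

It remains to show that $P\mapsto R(P_-)$ is an equivalence from $\sC(Y)$ to
$\sC(B;V)/\pi^*\sC(B)$. By definition, $R(P_-)$ is the direct image on
$B\times V$ of the sheaf $\pr^*P\otimes\ZZ_{\{\langle\xi,v\rangle\le0\}}$ on
$Y\times V$. The formula for the Fourier--Sato transform gives
\[ (i_*Q)^\wedge=\pi^*Q,\qquad(j_!\rho^*P)^\wedge=R(P_-)[-1], \]
where the shift comes from integration along the open rays. By
\eqref{decomp} the transform therefore maps $\sC(B;V)$ into itself. It is
fully faithful, and its square permutes the generators up to a shift. So it
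is a self-equivalence of $\sC(B;V)$, and it carries $i_*\sC(B)$ onto
$\pi^*\sC(B)$. By \eqref{decomp}, the functor $j_!\rho^*$ is an equivalence
from $\sC(Y)$ to $\sC(B;V)/i_*\sC(B)$. Applying the transform completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition~\ref{functor} turns \eqref{square} into a natural square of
Poincar\'e categories, and so gives a natural square
\begin{equation}\label{Lsquare}
\begin{CD}
\bL\sC(Y)@>>>\bL(\sM)\\ @VVV @VVV\\ \bL\sC(B)@>>>\bL\sC(B;V).
\end{CD}
\end{equation}
The horizontal arrows come from inclusions of thick subcategories closed
under duality. The induced functor on quotients preserves duality, and by
Lemma~\ref{key} it is an equivalence. So \eqref{Lsquare} is a homotopy
pushout. By Lemma~\ref{metabolic} its upper right term is contractible.

Now let $V$ be free, and apply $\Wh$ to \eqref{square}. By \eqref{wh}, the
upper terms are contractible and the lower arrow is an equivalence. Taking
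fibers of the maps to $(\bW^x)^{t\ZZ/2}$, we obtain a cofibration sequence
\[ \bN^x(B\times S^\vee(V))\lra\bN^x(B)\lra\bL^x(B;V) \]
of functors on $\sJ_G^\flat$. By Lemma~\ref{htpy} the first two take each
$(\phi,\mathrm{id})$ to an equivalence, and so the third does too. By
\S\ref{flat}, this makes $\bF^x$ a continuous functor and proves the
theorem.
\end{proof}

Freeness was needed only for the decorations. Let
$\bN^{-\infty}(Y)=\bL^{-\infty}\sC(Y)$. We saw in section~\ref{singular}
that this is a homology theory on all compact $\hG$-polyhedra. When $a$ acts
trivially it is equivariant $L$-homology, with value $\bL^{-\infty}(\ZZ H)$
on $G/H$. By Lemma~\ref{pairs}, $\bL^{-\infty}\sC(*;V)$ is the equivariant
$L$-homology of $(D(V),S(V))$, twisted by the orientation character and
looped $\dim V$ times. The functor $\pi^*$, which takes the product with
$V$, induces the \emph{Thom map}
$\bL^{-\infty}(\ZZ G)\to\bL^{-\infty}\sC(*;V)$.

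\begin{thm}\label{thom}
For any orthogonal representation $V$ of any finite group $G$, the homotopy
fiber of the Thom map is naturally equivalent to $\bN^{-\infty}(Z)$, where
\[ Z=\{\xi\in S^\vee(V)\mid g\xi=-\xi\text{ for some }g\in G\}. \]
\end{thm}

\begin{proof}
The square \eqref{Lsquare} for $\bL^{-\infty}$ identifies the fiber with
$\bN^{-\infty}(S^\vee(V))$. A $\hG$-orbit outside $Z$ consists of two
$G$-orbits which are interchanged by $a$, so $\bN^{-\infty}$ vanishes on it.
\end{proof}

\section{Structure spaces in the geometric setting}\label{geometry}

We return to the assumptions of the introduction. Let $V$ be in $\sJ_G$, of
dimension $n$. The letter $\tau$ denotes a face of $\Delta^k$.

\subsection{The join functor}
As in \cite{Ma}, we extend structures from the sphere to the whole vector
space, so that joins become products.

\begin{defn}\label{simplices}
A $k$-simplex of $F^x(V)$ consists of an $(n+k)$-dimensional topological
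manifold ad $W$ with faces $W_\tau$, a semifree action of $G$ on this ad,
and a proper equivariant map of ads
$q=(q_\Delta,q_V)\colon W\to\Delta^k\times V$. With $r=\|q_V\|$ and
$M=r^{-1}(1)$, we require the following.
\begin{enumerate}
\item The ad $W^G$ is homeomorphic to $\Delta^k$.
\item There is an equivariant homeomorphism of ads
$M\times(0,\infty)\to\{r>0\}$ over $(0,\infty)$ which is the identity on $M$.
\item The space $\{r\le1\}$ and all its faces are contractible.
\item The induced map $f\colon M/G\to\Delta^k\times X(V)$ is a homotopy
equivalence of ads, and it is simple if $x=s$.
\end{enumerate}
A \emph{conic} simplex satisfies three further conditions. First,
$W_\tau=q^{-1}(\tau\times V)$. Second, $q_\Delta\colon W^G\to\Delta^k$ is a
homeomorphism. Third, a homeomorphism as in (2) is specified, it extends to
a map $M\times[0,\infty)\to W$, and in these coordinates
\begin{equation}\label{radial}
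q(m,c)=(q_\Delta(m),\,c\,q_V(m)).
\end{equation}
With homeomorphisms respecting all the data as morphisms, these simplices
form $\Delta$-groupoids $F^x(V)$ and $F^x_c(V)$. We use the same names for
their realizations.
\end{defn}

Given $e\colon\Delta^k\to\sJ_G(V,V')$, the \emph{join} $e_*q$ is the pullback
of $q$ along the projection $p\colon\Delta^k\times V'\to\Delta^k\times V$ of
Proposition~\ref{functor}. It is isomorphic to $q\times\mathrm{id}_U$ for a
complement $U$ of $V$ in $V'$.

Let us check that it is a simplex. Conditions (1) and (3) are clear. For
(2), move between the levels of $(r^2+\|u\|^2)^{1/2}$ by homeomorphisms
between the spaces $\{r\le c\}$ which are the identity near $r=0$. The new
level set is a union of $\{r\le\frac12\}\times S(U)$ and $M\times D(U)$
along $M\times S(U)$. Modulo $G$, the first and third of these are bundles
over $X(U)$. On them the new map is a fiber homotopy equivalence, and it is
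simple because the fibers have trivial Whitehead groups. The second is a
disk bundle over $M/G$. The sum formula for torsion gives (4). If $q$ is
conic, scaling on $W$ and $U$ simultaneously makes the join conic.

The functor on $\sJ_G^\flat$ is now
\[
(B,V)\mapsto\mathrm{Sing}(B)\times F^x(V),\qquad
(\phi,e)\colon(\beta,q)\mapsto(\phi\beta,(e\beta)_*q),
\]
and similarly for $F^x_c$. By \S\ref{flat} we get continuous functors on
$\sJ_G$, with a forgetful transformation $F^x_c\to F^x$.

\begin{lem}\label{models}
For $n\ge6$ the maps $F^x_c(V)\to F^x(V)\to\St^x(X(V))$ are homotopy
equivalences, where the second takes $q$ to $f$.
\end{lem}

\begin{proof}
Call a simplex $f$ of $\St^x(X(V))$ \emph{strict} if each face of its domain
is the full preimage of the corresponding face of its target. By collaring,
the strict simplices form an equivalent subspace. It suffices to show that
$F^x(V)$ maps to $\St^x(X(V))$ by a trivial Kan fibration, and that
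$F^x_c(V)$ does so to the strict subspace. So let a $k$-simplex
$f\colon M/G\to\Delta^k\times X(V)$ be given, with a lift $W_\partial$ of
its boundary. Choose a trivialization as in (2) on $W_\partial$. This can be
done face by face, using collars. In the conic case use the given one.

The closed manifold $\Sigma=\{w\in W_\partial\mid r(w)\le1\}\cup_{\partial M}M$
is homotopy equivalent to $\partial(\Delta^k\times D(V))$. It is therefore a
sphere, and its cone $c\Sigma$ is a disk with a semifree action. Put
\[ W=c\Sigma\cup_M M\times[1,\infty). \]
Then $\partial W=W_\partial$, and $W^G$ is the cone on $W^G_\partial$.

Extend $r$ to a function $\bar r$ on $\Sigma$ with value $1$ on $M$. In a
collar $\Sigma\times[0,1]$ of the boundary of $c\Sigma$, consider the open
set $E=\{(y,d)\mid d<\bar r(y)\}$. It is naturally an open subset of
\[
\overline E=M\times[0,1]\ \cup\ \partial M\times\{(c,d)\mid0\le d\le c\le1\},
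\]
where the two pieces are glued along $c=1$. An equivariant collar of
$\partial M$ gives a homeomorphism $\overline E\cong M\times[0,1]$ which
takes $E$ to $M\times(0,1]$. We can arrange that it takes $(m,0)$ to $(m,1)$
for $m\in M$, and $(m,c,0)$ to $(m,c)$ for $m\in\partial M$. This gives an
open embedding $M\times(0,\infty)\to W$ which extends the one on the
boundary. Define $r$ by projection on its image and by $0$ elsewhere.

It remains to extend $q$. In the general case, $q_V/r$ is already defined on
$M\times1\cup\partial M\times(0,\infty)$, which is an equivariant retract of
$M\times(0,\infty)$. The map $q_\Delta$ extends by Tietze's theorem on
$W/G$.

In the conic case the inclusion of $E$ extends to a map $\overline E\to W$.
The resulting proper map $M\times[0,\infty)\to W$ is the given one on
$\partial M\times[0,\infty)$. On the complement of that set it is injective
and avoids $W_\partial\cup W^G$. So we can define $q$ on its image by
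\eqref{radial}, and on $W^G$ by coning. Extend $q_\Delta$ over the rest by
Tietze's theorem, pushing the new values towards the barycenter so that they
avoid $\partial\Delta^k$.
\end{proof}

\begin{rem}
Let $G=\ZZ/2$. The simplices of \cite[Construction 2.1]{Ma} have
$W=\Delta^k\times V$, with an involution and a map $q$ which preserve the
norm. They satisfy Definition~\ref{simplices}. For (2), recall that a proper
submersion is a bundle \cite[Essay II]{KiSi}. The joins there are the same
products with a complement. So Lemma~\ref{models} identifies our functor
with that of \cite{Ma,MW} for $n\ge6$. (If the sets of simplices are
topologized, regard a $\Delta^l$-family of $k$-simplices as a simplex over
$\Delta^k\times\Delta^l$, and use the bisimplicial variant of the
definition.)
\end{rem}

\subsection{The kernel of a conic simplex}
Let $q$ be a $k$-simplex of $F^x_c(V)$. Put
\[ \sK=\cof[\ZZ_{\Delta^k\times V}\to q_*\ZZ_W], \]
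and let $\sK_\tau$ be its restriction to $\tau\times V$. By proper base
change, $\sK_\tau$ is the kernel of the corresponding face of $q$, and
$p^*\sK$ is the kernel of the join.

\begin{prop}\label{kernel}
The sheaves $\sK_\tau\in\sC(\tau;V)$ form a based quadratic Poincar\'e ad of
type $x$, coherently with respect to faces, isomorphisms and joins.
\end{prop}

\begin{proof}
\emph{Finiteness.} The sheaf $\sK$ is conic by \eqref{radial}. Its
restriction to $\Delta^k\times S(V)$ lies in $\sC(\Delta^k\times S(V))$, by
Lemma~\ref{enr} applied to $M$. Let $Z=\{r\le1\}$. The action on $Z$ is
semifree, and both $Z$ and $Z^G$ are compact ENRs. So $Z$ is a $G$-ENR by
Jaworowski's theorem \cite{Ja}. Since $\sK$ is conic and
$W^G\to\Delta^k$ is a homeomorphism,
\[
i^*\sK\simeq\cof[\ZZ\to q_{\Delta*}\ZZ_Z]\simeq
q_{\Delta*}\ZZ_{Z\smallsetminus Z^G}.
\]
This lies in $\sC(\Delta^k)$ by Lemma~\ref{enr}.

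\emph{The symmetric structure.} Conditions (3) and (4) give
\begin{equation}\label{acyclic}
\Gamma(\tau\times V;\sK)=\Gamma(\tau\times0;\sK)=0,\qquad
\Gamma(\tau\times S(V);\sK)=0.
\end{equation}
So $\sK$ has no compactly supported cohomology on any $\tau\times V$, and
hence none on the interior of $\Delta^k\times V$. By Verdier duality,
$\hom(\sK,\ZZ_{\Delta^k\times V})=0$. Therefore the space of retractions
$\mathrm{tr}\colon q_*\ZZ_W\to\ZZ$ of the unit is contractible. One such
retraction is the Poincar\'e duality trace, where the contractible manifold
$W$ is oriented so that $q$ has degree one.

Identify $\sK$ with the fiber of $\mathrm{tr}$. Multiplication in the
commutative algebra $q_*\ZZ_W$, followed by $\mathrm{tr}$, is a symmetric
pairing $\sK\otimes\sK\to\ZZ$. It is compatible with pullback to faces and
joins. The fundamental chains of the faces $\tau$ convert it into a
symmetric structure on the ad $(\sK_\tau)$. These chains are the element $1$
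of the discrete space $\lim_\tau\Map(\ZZ_\tau,\omega_\tau)\simeq\ZZ$, so no
choice is involved. The structure is nondegenerate, because Poincar\'e
duality holds on each $W_\tau$ and each $\tau\times V$, and $\sK$ is the
orthogonal complement of $\ZZ$ in $q_*\ZZ_W$.

\emph{The quadratic structure.} Apply the exact functor
$A\mapsto b(A,A)^{t\ZZ/2}$ to the triangle \eqref{decomp} for $\sK_\tau$. On
the outer terms, $b$ restricts to the bilinear functors of
$\sC(\tau\times S(V),\ell)$ and $\sC(\tau,\ell[-1])$, with $\ell$ as in
Lemma~\ref{pairs}. So both go to zero, by \eqref{acyclic} and
Lemma~\ref{tate}. Hence the space of quadratic refinements of our symmetric
structure is contractible.

\emph{Bases.} By \eqref{wh} and Lemma~\ref{htpy}, a base of an object of
$\sC(\tau;V)$ is the same as a base of its global sections. Global sections
commute with the functors $\Phi$. By \eqref{acyclic} we can therefore give
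each $\sK_\tau$ the base of the zero complex, and this is natural. For $x=h$
we are done.

For $x=s$ we must check that the duality maps are simple. We may push
forward to $\sC(*;V)$. There $\sK_\tau$ has zero stalk at the origin, so it
is $j_!\rho^*P_\tau$ for some $P_\tau\in\sC(S(V))$, and its base is induced
by the unique base of $P_\tau$. Duality interchanges $j_!$ and $j_*$. So the
duality map for the face $\tau$ is the canonical map
$j_!\rho^*P_\tau\to j_*\rho^*P_\tau$, with both bases induced by that of
$P_\tau$. At the origin it is the map from $0$ to $\Gamma(S(V);P_\tau)$ with
its cellular base. Up to sign and conjugation, its torsion is the Whitehead
torsion of $f$ on the face $\tau$. To see this, recall that the simple type
of a topological manifold is defined by a triangulated disk bundle
\cite[Essay III]{KiSi}, whose constant sheaf pushes forward to that of the
manifold. The torsion vanishes by (4).
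\end{proof}

\begin{proof}[Proof of Theorem C]
Send a simplex $(\beta,q)$ of $\mathrm{Sing}(B)\times F^x_c(V)$ to the ad
$\tau\mapsto(\beta\times1)_*\sK_\tau$ in $\sC(B;V)$. By
Propositions~\ref{functor} and~\ref{kernel} this is natural on
$\sJ_G^\flat$. We obtain transformations of continuous functors
\[ F^x\longleftarrow F^x_c\stackrel{\kappa}{\lra}\Omega^\infty\bF^x. \]
The first is an equivalence for $n\ge6$, by Lemma~\ref{models}.

Now fix $V$ with $n\ge6$ and take $B=*$. Then
$\kappa(q)=(j_!\rho^*P_\tau)$ depends only on $f$, so $\kappa$ factors
through the strict subspace of $\St^x(X)$, where $X=X(V)$. We claim that it
agrees up to homotopy with \eqref{ranicki}, under the equivalence of
Lemma~\ref{pairs}.

By topological transversality we may restrict to simplices
$f=(f_\Delta,f_X)\colon N\to\Delta^k\times X$ which are transverse to the
dual cells. Put $N[\sigma]=f_X^{-1}D(\sigma)$ and
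\[
N'=\bigcup_\sigma N[\sigma]\times\sigma\ \subset N\times X,\qquad
f'(m,y)=(f_\Delta(m),y).
\]
The projection $N'\to N$ has simplices as fibers, and its mapping cylinder
is a manifold ad. Indeed, the dissection of $N$ is locally a product with
the normal fan of a simplex. If $z$ lies in the normal cone of a face and
$y$ lies in that face, then $(z,y,c)\mapsto(z+cy,c)$ gives a chart. The
points $f_X(m)$ and $y$ lie in a common simplex of $X$. So the linear
homotopy makes the mapping cylinder into a concordance from $f$ to $f'$,
compatible with faces. Thus $f\mapsto f'$ is homotopic to the inclusion.

Over the interior of $\sigma$, the map $N'\to X$ is a product with fiber
$N[\sigma]$. The kernel of $f'$ is therefore simplicially constructible, and
its stalk is the cochain kernel of $N[\sigma]\to\Delta^k\times D(\sigma)$.
Under the translation in \S\ref{surgery} it is the dissected kernel of $f$.
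The symmetric structures agree, since both are defined by cup product and
fundamental class. The quadratic refinements agree because they are unique,
by Lemma~\ref{tate}. This proves the claim. Hence $\kappa$ is an equivalence
onto the components of local signature zero.

Finally we show that the local signature is natural. Let $\bF_1$ be the
functor $\bF^x$ for the trivial group. Theorems A and B for that group show
that $\pi^*\colon\bL\to\bF_1(V)$ is an equivalence. So forgetting the action
defines, for all $V$, a natural homomorphism
\[ \pi_0\bF^x(V)\lra\pi_0\bF_1(V)\cong L_0(\ZZ)\cong\ZZ. \]
For $V=0$ it is one eighth of the signature. For $V\ne0$,
Lemma~\ref{pairs} and Proposition~\ref{homology} allow us to compute with
sheaves which are simplicially constructible on $S(V)$. On these, taking the
stalk at an interior point of a top-dimensional simplex preserves duality
and is left inverse to $\pi^*$. So our homomorphism is one eighth of the
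local signature.
\end{proof}

\end{document}
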